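# A sharp threshold for the interior of randomly perturbed self-affine sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dekking, Simon, Székely and Szekeres proved that a randomly perturbed self-similar set on the line contains an interval if its similarity dimension exceeds one and the perturbations have regular densities. We extend this to arbitrary invertible affine contractions of $\mathbb R^d$ and to a large class of singular perturbations. Almost surely, the attractor is the closure of its interior if $\sum_i|\det A_i|>1$, and is Lebesgue null otherwise. On the line it suffices that one map is perturbed, by a law that is not purely atomic and whose support has positive Hausdorff dimension. In this generality the natural measure on the attractor can be singular.

## 1. Introduction

Let $A_1,\dots,A_m$, $m\ge2$, be invertible real $d\times d$ matrices with $\lambda:=\max\|A_i\|<1$. Let $D=(D_1,\dots,D_m)$ be a bounded random element of $(\mathbb R^d)^m$. Its components may be dependent, and some may be constant. Write $\mu_i$ for the law of $D_i$ and $E_i$ for its closed support.

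Attach an independent copy $D^u$ of $D$ to each finite word $u$ over $\{1,\dots,m\}$. Put
$$f_\emptyset=\mathrm{Id},\qquad f_{ui}(x)=f_u(A_ix+D_i^u),\qquad K=\Big\{\lim_{n\to\infty}f_{i_1\dots i_n}(0): (i_n)\in\{1,\dots,m\}^{\mathbb N}\Big\}.$$
For $u=i_1\dots i_n$, the linear part of $f_u$ is $A_u=A_{i_1}\cdots A_{i_n}$. When the $A_i$ are similarities, the similarity dimension $s$ is defined by $\sum\|A_i\|^s=1$.

### Previous results

* Jordan, Pollicott and Simon [JPS] introduced the model. For independent perturbations with a bounded density, they proved that $K$ almost surely has positive Lebesgue measure if $\sum|\det A_i|>1$.
* Dekking, Simon, Székely and Szekeres [DSSS] treated $d=1$, assuming that every $D_i$ has a bounded density which is continuous and positive on an interval and zero elsewhere. They proved that $K$ almost surely contains an interval if $s>1$. They obtained the same conclusion for the difference of two independent copies of $K$ if $s>1/2$.
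* Bárány and Rams [BR] treated $d=1$ and $D_i=t_i+\Theta$, where $\Theta$ has Fourier transform $O(|\xi|^{-s})$ and $s>1$. They proved that the natural measure almost surely has a Hölder density, so $K$ contains an interval. They note that their proof is restricted to the line.
* In Falconer's model, where one generic translation vector is reused at every step, Feng and Feng [FF] obtained interior points under stronger conditions on the matrices. They conjectured that $\sum|\det A_i|>1$ suffices when $\|A_i\|<1/2$.

### New results

Call a linear subspace $W\ne\mathbb R^d$ *proper invariant* if $A_iW=W$ for all $i$. This includes $W=\{0\}$. Let $d_0$ be the largest dimension of such a subspace. We use two hypotheses.

**(H1)** For each proper invariant $W$, the image in $\mathbb R^d/W$ of some $\mu_i$ is not purely atomic.

**(H2)** Some $E_i$ carries a probability measure $\vartheta$ which, for some $C,\kappa>0$ and all $\delta>0$, gives mass at most $C\delta^\kappa$ to the $\delta$-neighbourhood of every affine $d_0$-plane.

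Hypothesis (H2) concerns only the support: $\vartheta$ may be singular with respect to $\mu_i$. By Frostman's lemma, it holds if $\dim_HE_i>d_0$.

**Theorem 1.** *Assume (H1) and (H2).*

*(a) If $\sum_i|\det A_i|>1$, then almost surely $K$ has non-empty interior and is the closure of its interior.*

*(b) If $\sum_i|\det A_i|\le1$, then almost surely $K$ is Lebesgue null.*

The hypotheses are immediate in the following cases.

**Corollary 2.** *The dichotomy of Theorem 1 holds in each of these situations.*

*(i) The matrices are arbitrary, and some $\mu_i$ has a non-zero absolutely continuous part.*

*(ii) The matrices are irreducible, that is, $d_0=0$, some $\mu_i$ is not purely atomic, and some $E_j$ has positive Hausdorff dimension. Irreducibility is automatic for $d=1$.*

Case (i) contains the interior theorems of [DSSS] and [BR], and upgrades the positive measure theorem of [JPS] to non-empty interior in every dimension. It is the analogue, in the present model, of the conjecture in [FF]. Case (ii) goes beyond these results already on the line. It covers, for instance, the Cantor distribution, and every bounded law whose distribution function is continuous and strictly increasing on some interval.

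**Theorem 3.** *Assume (H1) and (H2), and let the $A_i$ be similarities of $\mathbb R^d$.*

*(a) For every fixed non-empty Borel set $F$ with $s+\dim_HF>d$, the set $K+F$ almost surely has non-empty interior.*

*(b) Almost surely $\dim_HK=\min(s,d)$.*

*(c) Let $K'$ be an independent attractor of another such system, with similarity dimension $s'$. Then $K-K'$ almost surely has non-empty interior if $s+s'>d$, and is Lebesgue null if $s+s'<d$.*

Section 7 shows that (H1) cannot be dropped. It also gives an example where Theorem 1(a) applies although the image of every fixed measure on the symbolic space is almost surely singular.

I do not know whether (H2) can be dropped. That would imply that the attractor of $\{x\mapsto rx+t:t\in E\}$ contains an interval for every uncountable compact $E\subset\mathbb R$, a case of a question of Hochman [H, §1.1].

### Method

The main estimate, Proposition 8, bounds from below the expected weighted number of cylinders covering a point, uniformly over a ball. We extract five independent sparse subsums from $f_u(0)$. Two of them have almost bounded densities at the relevant scale (§2). The other three can reach any point of a ball, though possibly with very small probability (§3). A steering lemma (§4) shows that these unlikely moves are rarely needed.

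Section 2 is in the spirit of Hochman's work on entropy of convolutions [H], but uses no inverse theorem. Section 3 combines the Erdős–Kahane argument (see [PSS]) with Shmerkin's idea [S] of convolving a measure of large dimension with one having Fourier decay. The large deviation argument of §6 follows [RS] and [DSSS]; see also [SS].

**Notation.** $B(x,r)$ is the closed ball, $|E|$ is Lebesgue measure, $\chi_E=\mathbf 1_E/|E|$, and $\operatorname{avg}_E$ is the mean over $E$. We put $\hat\nu(\xi)=\int e^{-2\pi i\langle\xi,x\rangle}d\nu(x)$.

## 2. Sparse random sums have almost bounded density

Let $\mathcal A$ be the linear span of all the $A_u$, including the identity. It is an algebra. By Cayley–Hamilton, it contains the inverses of its invertible elements.

A *full family* is a list $(a_j,i_j)_{j=1}^q$ in $\mathcal A\times\{1,\dots,m\}$ such that $\{a_j:i_j=i\}$ spans $\mathcal A$ for each $i$.

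Fix a finite set $\mathcal M\subset\mathcal A$ of invertible matrices of norm at most $\lambda$. For a sequence $\mathbf M=(M_1,M_2,\dots)$ in $\mathcal M$, put $G_k=M_1\cdots M_k$ and $G_0=\mathrm{Id}$. The *random sum* of a full family is
$$X_n=\sum_{k=0}^{n-1}G_k\sum_{j=1}^qa_jY_{k,j},\qquad Y_{k,j}\sim\mu_{i_j}\text{ independent}.$$
These sums all lie in a fixed ball. Constants in §§2–3 may depend on $\mathcal M$ and on the families, but never on $\mathbf M$. Auxiliary random vectors are independent unless stated otherwise.

**Lemma 4.** *Assume (H1). Let $U$ be uniform on a ball centred at $0$, and let $\varepsilon>0$. For all large $n$ and all $\mathbf M$, the density $\psi$ of $O_n=X_n+G_nU$ satisfies*
$$\int_{\{\psi\le e^{\varepsilon n}\}}\psi\ge\tfrac12 .$$

*Proof.* Write $h$ for differential entropy and $I$ for mutual information; see [CT] for their standard properties. If $\xi,\xi',\zeta$ are independent and bounded, and $\zeta$ has a bounded density, then data processing gives
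$$0\le h(\xi+\xi'+\zeta)-h(\xi'+\zeta)=I(\xi;\xi+\xi'+\zeta)\le I(\xi;\xi+\zeta).\tag{1}$$

Since $\psi$ is supported in a fixed ball, $\int\psi\log^+\psi\le-h(O_n)+C$. By Markov's inequality, it suffices to show that $h(O_n)\ge-o(n)$ uniformly in $\mathbf M$. Suppose instead that
$$h(O_n)\le-\alpha n\tag{2}$$
for some $\alpha>0$ along a sequence of $n$, each with its own $\mathbf M$. Limits in $n$ are taken along this sequence.

Let $\tau(R,v)=\|\operatorname{law}(R+v)-\operatorname{law}(R)\|$, in the total variation ($L^1$) norm. This is even and subadditive in $v$. It does not increase when an independent vector is added to $R$.

For $L\in\mathbb N$, let $\Gamma_L$ be a centred Gaussian with covariance $L^{-2}\mathrm{Id}$. The functions
$$v\longmapsto\frac1n\sum_{k<n}\tau(O_n+G_k\Gamma_L,\,G_kv)$$
are bounded by $2$, are $CL$-Lipschitz, and increase with $L$. After passing to a subsequence, they converge locally uniformly to functions $\Delta_L$. Put $\Delta=\sup_L\Delta_L$ and
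$$V_\delta=\bigcup_{i=1}^m\{v:\Delta(a_jv)<\delta\text{ for all }j\text{ with }i_j=i\}.$$

*Step 1: for each $\delta>0$, the set $V_\delta$ lies in no proper invariant subspace.*

Fix $j$. By independence,
$$\sum_{k<n}I(Y_{k,j};O_n)\le I(X_n;O_n)=h(O_n)-h(G_nU)\le Cn.$$
Let $[y]_\ell$ be the dyadic cube of side $2^{-\ell}$ containing $y$. After passing to a further subsequence, the limits
$$I_\ell=\lim_n\frac1n\sum_{k<n}I([Y_{k,j}]_\ell;O_n)$$
exist for all $\ell$ and $j$. They increase to a finite limit $I_\infty$.

Let $P_k^S$ be the law of $O_n$ given $Y_{k,j}\in S$. Sample $Y\sim\mu_{i_j}$, and then sample $Y'$ from $\mu_{i_j}$ conditioned on $[Y]_\ell$. For $\ell'>\ell$, the chain rule gives
$$I([Y_{k,j}]_{\ell'};O_n)-I([Y_{k,j}]_\ell;O_n)=\mathbb E\,\mathrm{KL}\big(P_k^{[Y]_{\ell'}}\,\big\|\,P_k^{[Y]_\ell}\big).$$
Now $Y'$ has the same law as $Y$, and $[Y']_\ell=[Y]_\ell$. So the inequalities of Pinsker and Jensen give
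$$\limsup_n\frac1n\sum_{k<n}\mathbb E\big\|P_k^{[Y]_{\ell'}}-P_k^{[Y']_{\ell'}}\big\|\le2\sqrt{2(I_\infty-I_\ell)}.$$

Write $O_n=O'+G_ka_jY_{k,j}$. After convolution with the law of $G_k\Gamma_L$, the measure $P_k^{[y]_{\ell'}}$ is within $CL2^{-\ell'}$ of the law of $O'+G_k\Gamma_L+G_ka_jy$. Hence
$$\tau\big(O_n+G_k\Gamma_L,G_ka_j(y-y')\big)\le\tau\big(O'+G_k\Gamma_L,G_ka_j(y-y')\big)\le\big\|P_k^{[y]_{\ell'}}-P_k^{[y']_{\ell'}}\big\|+CL2^{-\ell'}.$$
Average this, and let $n$, $\ell'$ and $L$ tend to infinity in that order. We obtain
$$\mathbb E\,\Delta(a_j(Y-Y'))\le2\sqrt{2(I_\infty-I_\ell)}.$$

Thus, for the pair $(Y,Y')$ built from any $\mu_i$, we have $\mathbb P(Y-Y'\in V_\delta)\to1$ as $\ell\to\infty$. On the other hand, let $W$ be proper invariant and take $i$ from (H1). For every $\ell$,
$$\mathbb P(Y-Y'\notin W)\ge\mu_i\{y:\mu_i(y+W)=0\}>0.$$
So $V_\delta\not\subset W$.

*Step 2: the entropy estimate.*

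By Step 1, choose $v_1,\dots,v_d\in V_\delta$ with $\sum_l\mathcal Av_l=\mathbb R^d$. For each $v_l$, list the vectors $a_jv_l$ that witness $v_l\in V_\delta$. This gives vectors $z_1,\dots,z_p$, with $p\le dq$ and $\Delta(z_l)<\delta$. The matrix $\Pi:\mathbb R^p\to\mathbb R^d$ with these columns is surjective.

For $M\in\mathcal A$, expand each $Ma_j$ in the relevant spanning set. This gives
$$M\Pi=\Pi\tilde M,\qquad\|\tilde M\|_{\infty\to\infty}\le C\|M\|,$$
where $C$ does not depend on $\delta$ or on the $v_l$. Consequently, given $T\in\mathbb N$, there is an integer $b=b(T)$, independent of $\delta$, such that
$$G_k\Pi=2^bG_{k+T}\Pi N_k\quad\text{with}\quad\|N_k\|_{\infty\to\infty}\le1.$$

Let $S,S'$ be uniform on $[0,1]^p$. Put $e_k=h(O_n+G_k\Pi S)$ and $\zeta=2^bG_{k+T}\Pi S'$. By (1) and data processing,
$$e_k\le h(O_n+G_k\Pi S+\zeta)\le h(O_n+\zeta)+I(N_kS;N_kS+S')\le h(O_n+\zeta)+p\log3.$$

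By binary expansion, $2^b\Pi S'$ has the law of $\Pi S+\sum_{l\le p}\sum_{0\le t<b}2^t\theta_{l,t}z_l$, where the $\theta_{l,t}$ are fair bits. For a fair bit $\theta$, adding $\theta v$ to $R$ increases entropy by $I(\theta;R+\theta v)\le\tau(R,v)$. Indeed, the two conditional laws have a common part of mass $1-\tau(R,v)/2$, which carries no information about $\theta$. Adding the bits one at a time gives
$$e_k-e_{k+T}\le p\log3+2^b\sum_{l\le p}\tau(O_n+G_{k+T}\Pi S,\,G_{k+T}z_l).\tag{3}$$

The vector $\Pi S$ has a density, so $\Pi S+\Gamma_L$ converges to it in total variation as $L\to\infty$. Therefore
$$\limsup_n\frac1n\sum_{k<n}\tau(O_n+G_k\Pi S,G_kz_l)\le\Delta(z_l)<\delta.$$
By (1), $e_k\ge h(G_k\Pi S)\ge-O(1)$ for $k<T$. Also by (1), for $n-T\le k<n$,
$$e_k\le h(O_n)+I(G_k\Pi S;G_k\Pi S+G_nU)\le h(O_n)+O(1).$$
These error terms do not depend on $n$.

Sum (3) over $0\le k<n-T$, use (2), and divide by $n$. In the limit,
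$$\alpha T\le dq\,(\log3+2^{b(T)}\delta).$$
This is false if we first take $T$ large and then $\delta$ small. ∎

## 3. A covering lemma

Take $i$ and $\vartheta$ from (H2). Let $X_T^*$ be obtained from $X_T$ by giving $Y_{k,j}$ the law $\vartheta$ whenever $i_j=i$. Then $X_T^*$ takes values in the support of $X_T$.

**Lemma 5.** *There are $C>0$ and $\beta\in(0,1)$ with the following property. If $U$ has a smooth compactly supported density $\phi$ and $T\ge T_0(\phi)$, then for all $\mathbf M$ the law of $X_T^*+G_TU$ has Fourier transform at most $C|\xi|^{-\beta}$ in modulus.*

*Proof.* We may assume that $|\xi|$ is large. Put $\xi_k=G_k^\top\xi$, and let $n$ be the first index with $|\xi_n|\le1$. Then $|\xi_n|\ge c$ and $n\ge c\log|\xi|$. It suffices to prove a bound $e^{-cn}$.

Let $J=\{j:i_j=i\}$, give $\mathbb R^J$ the maximum norm, and set
$$L_ky=(\langle\xi_k,a_jy\rangle)_{j\in J}.$$
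Expanding $M_k^{-1}a_j$ and $G_na_j$ in the spanning set $\{a_j\}_{j\in J}$ gives
$$L_{k-1}=R_kL_k\ \text{ with }\ \|R_k\|\le C_0,\qquad|L_ny|\le C\lambda^n|L_0y|.$$

The kernel of $L_n$ is $\{y:\mathcal Ay\perp\xi_n\}$, a proper invariant subspace. So $L_n$ has rank at least $d-d_0$. By compactness of $\{c\le|\xi_n|\le1\}$, its $(d-d_0)$-th singular value is bounded below uniformly. Hence each set $\{y:|L_0y-N|\le1/2\}$ lies within $C\lambda^n$ of an affine $d_0$-plane.

Now let $y=Y-Y'$, with $Y,Y'\sim\vartheta$ independent. Let $N_k$ be a nearest point of $\mathbb Z^J$ to $L_ky$. By (H2), each value of $N_0$ has probability at most $C\lambda^{\kappa n}$.

Call $k\in\{0,\dots,n\}$ *far* if $|L_ky-N_k|\ge1/(2+2C_0)$. There are boundedly many possibilities for $N_n$. Given $N_k$, there are boundedly many possibilities for $N_{k-1}$, since $|N_{k-1}-R_kN_k|\le(1+C_0)/2$. If neither $k$ nor $k-1$ is far, this distance is less than $1/2$, and $N_{k-1}$ is determined.

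So the outcomes with at most $2\gamma n$ far indices produce at most
$$C^{1+4\gamma n}\sum_{l\le2\gamma n}\binom{n+1}{l}\le C'\lambda^{-\kappa n/2}$$
values of $N_0$, provided $\gamma>0$ is a small enough constant. Thus, for large $n$, there are more than $2\gamma n$ far indices with probability at least $1/2$.

Suppose $T\ge(1-\gamma)n+1$. On the event just described, at least $\gamma n$ far indices are smaller than $T$. The squared modulus of the Fourier transform is then at most
$$\prod_{k<T}\prod_{j\in J}\mathbb E\cos(2\pi\langle\xi_k,a_jy\rangle)\le\exp\Big(-\mathbb E\sum_{k<T}\sum_{j\in J}\big(1-\cos(2\pi\langle\xi_k,a_jy\rangle)\big)\Big)\le e^{-cn}.$$
Otherwise $n\ge T$ and $|\xi_T|\ge c\lambda^{-\gamma n}$. Then $|\hat\phi(\xi_T)|\le C_\phi\lambda^{\gamma n}\le\lambda^{\gamma n/2}$, because $n\ge T\ge T_0(\phi)$. ∎

**Lemma 6.** *Assume (H1) and (H2). Let $Z_T=X_T+X_T'+X_T''$ be the total of independent random sums of three full families, with the same $\mathbf M$. There is $\rho>0$ with the following property. For each $\eta>0$ there are arbitrarily large $T$ such that, for all $\mathbf M$, the set $\operatorname{supp}Z_T+G_TB(0,\eta)$ contains a ball of radius $\rho$.*

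*Proof.* Take $R\ge1$ such that all the random sums lie in $B(0,R-1)$. Put $\varepsilon=\frac\beta4\log(1/\lambda)$. By Lemma 4, for large $n$,
$$|\operatorname{supp}X_n+G_nB(0,1)|\ge\tfrac12e^{-\varepsilon n/2}.$$
Take a maximal set $F\subset\operatorname{supp}X_n$ for which $G_n^{-1}F$ is $5R$-separated. Comparing volumes, we can fix $n=n_0$ so that, for every $(M_1,\dots,M_{n_0})$,
$$\#F\ge e^{-\varepsilon n_0}/|\det G_{n_0}|.$$

Assume $\eta\le1$, and let $U$ have a smooth density $\phi$ supported in $B(0,\eta/3)$. For $T$ a large multiple of $n_0$, put
$$X^\circ=\sum_{0\le l<T/n_0}G_{ln_0}y_l.$$
Here the $y_l$ are independent, and $y_l$ is uniform on the set $F$ belonging to $(M_{ln_0+1},\dots,M_{(l+1)n_0})$. Then $X^\circ\in\operatorname{supp}X_T$. Let $\nu$ be the law of $X^\circ+G_TU$.

If two outcomes of $X^\circ+G_TU$ first differ in $y_l$, their images under $G_{(l+1)n_0}^{-1}$ are at distance at least $5R-2R>2$. Hence, for every multiple $n\le T$ of $n_0$ and every $x$,
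$$\nu(x+G_nB(0,1))\le e^{\varepsilon n}|\det G_n|.\tag{4}$$
The same bound holds for the law of $X^\circ$. We claim that
$$\nu(B(x,\delta))\le C\delta^{d-\beta/2}\qquad(0<\delta\le1),\tag{5}$$
with $C$ independent of $\eta$ and $T$, once $T$ is large in terms of $\phi$.

For $\delta\ge\lambda^T$, take the least multiple $n$ of $n_0$ with $\lambda^n\le\delta$, and integrate (4) over centres in $B(x,2\delta)$. This gives $\nu(B(x,\delta))\le(2\delta)^de^{\varepsilon n}$, which implies (5). For $\delta<\lambda^T$, use that the density of $\nu$ is at most $\|\phi\|_\infty e^{\varepsilon T}\le e^{2\varepsilon T}\le\delta^{-\beta/2}$.

By Plancherel's theorem and (5), for $t\ge1$ and a small constant $c$,
$$\int_{|\xi|\le t}|\hat\nu|^2\le C\|\nu*\chi_{B(0,c/t)}\|_2^2\le C\|\nu*\chi_{B(0,c/t)}\|_\infty\le Ct^{\beta/2}.$$
Construct $\nu'$ from $X_T'$ in the same way. Let $\nu''$ be the measure given by Lemma 5 for $X_T''$. Cauchy–Schwarz on dyadic annuli gives
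$$\int(1+|\xi|)^{\beta/4}\,|\hat\nu\,\hat\nu'\,\hat\nu''|\,d\xi\le C.$$
So $\nu*\nu'*\nu''$ has a density whose Hölder norm is bounded independently of $\eta$, $T$ and $\mathbf M$. Being a probability density on $B(0,3R)$, it is positive on a ball of some fixed radius $\rho$. Its support lies in $\operatorname{supp}Z_T+G_TB(0,\eta)$. ∎

## 4. A steering lemma

This section is deterministic. Let $\Omega=B(0,r)$. Fix $\eta_d\in(0,1)$, depending only on $d$, such that $|\Omega\cap(\Omega+e)|\ge\frac89|\Omega|$ for all $e\in\eta_d\Omega$.

**Lemma 7.** *For every $\gamma\in(0,1)$ there is $Q\ge1$ with the following property. Let $H_0=\mathrm{Id}$ and $H_{t+1}=H_tC_t$ for $0\le t<N$, where $\|C_t\|\le\frac12$ and $|\det C_t|\ge\gamma$. Let $S_t$ be finite sets with*
$$3\Omega\subset S_t+\eta_dC_t\Omega,\tag{6}$$
*and put $\sigma_t=\delta_0+\gamma\sum_{s\in S_t}\delta_{H_ts}$. Let $g,g':\mathbb R^d\to[0,1]$ be supported in $B(0,R)$ and have integrals at least $\alpha$. Then*
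$$g*g'*\chi_{5H_N\Omega}*\sigma_0*\dots*\sigma_{N-1}\ \ge\ c\,2^{-(d+1)N}\alpha^{2Q}$$
*on a ball of radius $\eta_dr$, where $c=c(\gamma,d,r,R)>0$. The centre of this ball lies in $B(0,2R+8r)$ and does not depend on the $S_t$.*

The point is that the loss per step, $2^{-(d+1)}$, does not depend on $\gamma$.

*Proof.* Put $\delta=4\log(1/\gamma)/Q$. Take $Q$ so large that $\delta<1/2$ and
$$\gamma^3(1+\delta)^Q\ge1,\qquad(1-\delta^2)^Q\ge\tfrac12,\qquad\tfrac89\big((1+\delta)(1-\tfrac54\delta)\big)^Q\ge\tfrac\gamma2.\tag{7}$$
This is possible because the left sides tend to $1/\gamma$, $1$ and $8\gamma/9$.

Define $g_N=g*\chi_{2H_N\Omega}$ and $g_t=g_{t+1}*\chi_{H_t\Omega}$, and define $g_t'$ likewise. These functions are continuous, with values in $[0,1]$. Put
$$k_t=g'*\chi_{5H_N\Omega}*\sigma_t*\dots*\sigma_{N-1},\qquad V_t(a,x)=\operatorname*{avg}_{y\in a+2H_t\Omega}g(y)k_t(x-y).$$
We have $H_t\Omega+2H_{t+1}\Omega\subset2H_t\Omega$, and hence $\chi_{H_t\Omega}*\chi_{2H_{t+1}\Omega}\le2^d\chi_{2H_t\Omega}$. It follows that
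$$V_t(a,x)\ge\gamma^2\,V_{t+1}(a+H_tv,\,x-H_ts)\qquad(v\in\Omega,\ s\in S_t),\tag{8}$$
$$V_t(a,x)\ge2^{-d}\operatorname*{avg}_{v\in\Omega}V_{t+1}(a+H_tv,\,x).\tag{9}$$

Let $b_t=(2/5)^d2^{-(d+1)(N-t)}$. Let $\gamma_e=1$ if $e=0$, and $\gamma_e=\gamma$ otherwise. We prove by downward induction that, for all $a,a'\in\mathbb R^d$ and $e\in\eta_d\Omega$,
$$V_t(a,x)\ge b_t\gamma_e\,\big(g_t(a)g_t'(a')\big)^Q,\qquad\text{where }x=a+a'+H_te.\tag{10}$$

For $t=N$ and $y\in a+2H_N\Omega$, we have $x-y+5H_N\Omega\supset a'+2H_N\Omega$. Thus $V_N(a,x)\ge(2/5)^dg_N(a)g_N'(a')$, which implies (10).

For the inductive step, assume $P:=g_t(a)g_t'(a')>0$. For $v\in\Omega$ put
$$\varrho(v)=\frac{g_{t+1}(a+H_tv)}{g_t(a)},\qquad\varrho'(v)=\frac{g'_{t+1}(a'+H_tv)}{g'_t(a')}.$$
Both functions have mean $1$ on $\Omega$.

*Case 1: one of them exceeds $1+\delta$ somewhere.* Let $v,v'$ maximise $\varrho,\varrho'$, so that $\varrho(v)\varrho'(v')\ge1+\delta$. By (6), write $e-v-v'=s+C_te'$ with $s\in S_t$ and $e'\in\eta_d\Omega$. Then
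$$x-H_ts=(a+H_tv)+(a'+H_tv')+H_{t+1}e'.$$
By (8), the inductive hypothesis and (7),
$$V_t(a,x)\ge\gamma^3b_{t+1}(1+\delta)^QP^Q\ge b_tP^Q.$$

*Case 2: $\varrho,\varrho'\le1+\delta$ on $\Omega$.* Let $\Omega_e=\Omega\cap(\Omega+e)$ and $\theta=|\Omega|/|\Omega_e|\le9/8$. The functions $1+\delta-\varrho(v)$ and $1+\delta-\varrho'(e-v)$ are non-negative on $\Omega_e$, and each has mean at most $\theta\delta$ there. Since their product is non-negative,
$$\operatorname*{avg}_{v\in\Omega_e}\varrho(v)\varrho'(e-v)\ge(1+\delta)(1+\delta-2\theta\delta).$$
For $v\in\Omega_e$, we have exactly $x=(a+H_tv)+(a'+H_t(e-v))$. So (9), the inductive hypothesis with zero error, and Jensen's inequality give
$$V_t(a,x)\ge2^{-d}b_{t+1}P^Q\,\theta^{-1}\big((1+\delta)(1+\delta-2\theta\delta)\big)^Q.$$
Since $\theta=1$ when $e=0$, (7) shows that this is at least $b_t\gamma_eP^Q$. This proves (10).

Finally, $g_0$ and $g_0'$ are supported in $B(0,R+4r)$ and have integrals at least $\alpha$. Choose $a,a'$ in this ball with $g_0(a),g_0'(a')\ge c\alpha$. Since $g*k_0(x)\ge|2\Omega|\,V_0(a,x)$, (10) gives the lemma on $a+a'+\eta_d\Omega$. ∎

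## 5. A uniform lower bound for first moments

Assume (H1) and (H2). Let $(p_1,\dots,p_m)$ be a positive probability vector. For $u=i_1\dots i_n$ put
$$p_u=p_{i_1}\cdots p_{i_n},\qquad\omega_u=p_u/|\det A_u|.$$

**Proposition 8.** *For every $\varepsilon>0$ there are arbitrarily large $\ell$, each with a ball $B(z,2r_0)$, such that*
$$\sum_{|u|=\ell}\omega_u\,\mathbb P\big(f_u^{-1}x\in B(z,r_0)\big)\ge e^{-\varepsilon\ell}\qquad\text{for all }x\in B(z,2r_0).$$

*Proof.* *Step 1: choice of words.* There is a word $w_0=i_1\dots i_q$ for which $(A_{i_1\dots i_{j-1}},i_j)_{j\le q}$ is a full family. To construct it, note that for every word $v$ the matrices $A_{vv'}$ span $A_v\mathcal A=\mathcal A$. If the span belonging to a letter $i$ is still proper for the current word $v$, we can therefore enlarge it by extending $v$ to a suitable $vv'i$. This process terminates.

Let $w$ consist of five copies of $w_0$. Choose $L$ with $e^{-2}p_w\ge e^{-\varepsilon L}$, and let $\mathcal M=\{A_{wv}:|v|=L\}$. Let $\mathcal U_n$ be the set of words
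$$u=wv_1wv_2\cdots wv_n,\qquad|v_k|=L.$$
They have length $\ell=n(L+|w|)$, and $\sum_{u\in\mathcal U_n}p_u=p_w^n$.

For such a word put $M_k=A_{wv_k}$, so that $G_n=A_u$. The perturbations along $u$ are independent. Each of the five copies of $w_0$ gives a full family, because left multiplication by $A_{w_0}$ preserves fullness. Hence
$$f_u(0)=X+X'+Z_n+\Xi,$$
with independent summands. Here $X,X'$ are the random sums of the first two families, $Z_n$ is the total for the other three, and $\Xi$ is the bounded contribution of the $v_k$.

*Step 2: choice of block length.* Take $\rho$ from Lemma 6, and put
$$r=\rho/5,\qquad\Omega=B(0,r),\qquad\zeta=\eta_d/56,\qquad r_0=\eta_dr/8.$$
There is $c_*\in(0,1)$, independent of $T$ and $\mathbf M$, such that
$$\mathbb P(Z_T\in B(x,r))\ge c_*\qquad(x\in\operatorname{supp}Z_T).\tag{11}$$
Indeed, all but a bounded number of terms of $Z_T$ together vary by at most $r/2$. For the remaining terms, use that $\inf_{y\in E_i}\mu_i(B(y,t))>0$ for each $t>0$, by compactness.

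Apply Lemma 6 with $\eta=\eta_d\zeta r/2$. Choose $T$ from that lemma so large that
$$\lambda^T\le\tfrac12,\qquad c_*2^{-d-2}\ge e^{-T/2}.\tag{12}$$
Let $n=NT$. Put $H_t=G_{tT}$ for $t<N$, and $H_N=\zeta G_n$. Let $C_t=H_t^{-1}H_{t+1}$. Then
$$\mathcal E_t:=\eta_d\zeta\,M_{tT+1}\cdots M_{(t+1)T}\,\Omega\ \subset\ \eta_dC_t\Omega.$$
Moreover $Z_n=\sum_{t<N}H_tW_t$, where the $W_t$ are independent, and $W_t$ has the law of $Z_T$ for the block $(M_{tT+1},\dots,M_{(t+1)T})$.

*Step 3: the sets $S_t$.* By Lemma 6, there is $x_t$ with $B(x_t,5r)\subset\operatorname{supp}W_t+\frac12\mathcal E_t$. Put $P_0=B(x_t,2r)$. By (11), $\mathbb P(W_t\in P_0)\ge c_*$.

Cover $\operatorname{supp}W_t$ by translates $P_1,\dots,P_J$ of $\frac14\mathcal E_t$ centred in this support. Make these choices depend only on the block. Let the $W_{t,j}$ be independent, with the law of $W_t$ conditioned on $P_j$. Then
$$S_t=\{W_{t,j}-W_{t,0}:1\le j\le J\}$$
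satisfies (6). Indeed, $W_{t,0}+3\Omega\subset B(x_t,5r)$, and $P_j\subset W_{t,j}+\frac12\mathcal E_t$ for $j\ge1$.

There are finitely many possible blocks. So we can fix $\gamma\in(0,1)$, independent of $n$, $u$ and $t$, with $\gamma\le|\det C_t|$ and $\gamma\le\mathbb P(W_t\in P_j)/J$ for all $j\ge1$. The inequality $1\ge\frac12\mathbf 1_{P_0}+\frac1{2J}\sum_{j\ge1}\mathbf 1_{P_j}$ then gives, with $\sigma_t$ as in Lemma 7,
$$\operatorname{law}(H_tW_t)\ge\frac{c_*}2\,\mathbb E\big[\delta_{H_tW_{t,0}}*\sigma_t\big].\tag{13}$$

*Step 4: steering.* Take $Q$ from Lemma 7, and let $U,U'$ be uniform on $\zeta\Omega$. By Lemma 4, for large $n$ the densities of $X+G_nU$ and $X'+G_nU'$ dominate functions $g,g'$ with values in $[0,1]$ and integrals at least $\frac12e^{-n/(4Q)}$.

Let $\phi=\chi_{\zeta\Omega}*\chi_{\zeta\Omega}*\chi_{5\zeta\Omega}$. This is a continuous density supported in $B(0,r_0)$. If $\tilde U$ has density $\phi$, then $f_u(0)+A_u\tilde U$ has the continuous density
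$$\Phi_u(x)=\mathbb E\,\phi(f_u^{-1}x)/|\det A_u|.$$
By (13),
$$\Phi_u(x)\ge(c_*/2)^N\,\mathbb E\Big[(g*g'*\chi_{5H_N\Omega}*\sigma_0*\dots*\sigma_{N-1})\Big(x-\Xi-\sum_{t<N}H_tW_{t,0}\Big)\Big].$$
Lemma 7 and (12) now give
$$\Phi_u(x)\ge c\,e^{-n}\,\mathbb P(|x-\xi_u|\le8r_0),\tag{14}$$
where $\xi_u$ is a random point in a fixed ball. Neither this ball nor $c$ depends on $n$ or $u$.

*Step 5: a common ball.* Cover the fixed ball by finitely many balls of radius $4r_0$. One of their centres $z$ satisfies
$$\sum_{u\in\mathcal U_n}p_u\,\mathbb P(|\xi_u-z|\le4r_0)\ge c\,p_w^n.$$
Take $n$ so large that $|A_uz|\le2r_0$, and note that $f_u^{-1}(x-A_uz)=f_u^{-1}x-z$. For $x\in B(z,2r_0)$, (14) yields
$$\|\phi\|_\infty\sum_{u\in\mathcal U_n}\omega_u\,\mathbb P(|f_u^{-1}x-z|\le r_0)\ge\sum_{u\in\mathcal U_n}p_u\Phi_u(x-A_uz)\ge c\,e^{-n}p_w^n.$$
For large $n$, the required sum is therefore at least $(e^{-2}p_w)^n\ge e^{-\varepsilon\ell}$. ∎

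## 6. Proofs of the theorems

**Proposition 9.** *Assume (H1) and (H2). Let $\nu$ be a compactly supported probability measure. Suppose that, for some positive probability vector $p$ and some $C,\alpha>0$,*
$$\omega_u\,\nu(x+A_uB(0,1))\le Ce^{-\alpha|u|}\qquad\text{for all }u,x.\tag{15}$$
*Then $K+\operatorname{supp}\nu$ almost surely has non-empty interior.*

*Proof.* Apply Proposition 8 with $\varepsilon=\alpha/2$ and $e^{\alpha\ell/2}>4$. Put $b=e^{-\alpha\ell/2}/4$, so that $b<1<be^{\alpha\ell}$. Choose a Lipschitz function $\varphi$ with $\mathbf 1_{B(z,r_0)}\le\varphi\le\mathbf 1_{B(z,2r_0)}$. Then
$$\sum_{|v|=\ell}\omega_v\,\mathbb E\,\varphi(f_v^{-1}x)\ge4b\,\varphi(x)\qquad(x\in\mathbb R^d).\tag{16}$$
Define
$$\Psi_k(x)=\sum_{|u|=k\ell}\omega_u\int\varphi(f_u^{-1}(x-y))\,d\nu(y).$$
These functions are supported in a fixed ball and satisfy $\int\Psi_k=\int\varphi$. They are $C_1^{k+1}$-Lipschitz for a deterministic $C_1$.

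Let $\mathcal F_k$ be generated by the $D^u$ with $|u|<k\ell$. Group the terms of $\Psi_{k+1}(x)$ by their prefix of length $k\ell$. Given $\mathcal F_k$, these groups are independent, since they involve disjoint subtrees. By (15), each takes values in $[0,Ce^{-\alpha k\ell}]$. By (16),
$$\mathbb E[\Psi_{k+1}(x)\mid\mathcal F_k]\ge4b\,\Psi_k(x).$$
For a sum $S$ of independent $[0,a]$-valued variables, Chernoff's bound states that $\mathbb P(S\le\mathbb ES/2)\le e^{-\mathbb ES/(8a)}$. Hence, on the event $\Psi_k(x)\ge b^k$,
$$\mathbb P\big(\Psi_{k+1}(x)<2b^{k+1}\mid\mathcal F_k\big)\le\exp\big(-c(be^{\alpha\ell})^k\big).\tag{17}$$

The maxima of the $\Psi_k$ are bounded below by a positive deterministic constant. So for every large $k_0$ there is always a ball $J$ on which $\Psi_{k_0}\ge b^{k_0}$. Taking the first such rational ball makes $J$ measurable with respect to $\mathcal F_{k_0}$.

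Suppose that $k\ge k_0$ and $\Psi_k\ge b^k$ on $J$. Apply (17) on a net in $J$ of mesh $b^{k+1}C_1^{-k-2}$, with at most $C_2^{k+1}$ points. Then $\Psi_{k+1}\ge b^{k+1}$ on all of $J$, except with conditional probability at most $C_2^{k+1}\exp(-c(be^{\alpha\ell})^k)$.

These bounds are summable. Thus, with probability tending to $1$ as $k_0\to\infty$, every $\Psi_k$ with $k\ge k_0$ is positive on $J$. Finally, $\Psi_k(x)>0$ implies that $x$ is within $C\lambda^{k\ell}$ of the compact set $K+\operatorname{supp}\nu$. So on this event $J\subset K+\operatorname{supp}\nu$. ∎

**Proof of Theorem 1(a).** Take $\nu=\delta_0$ and $p_i=|\det A_i|/\sum_j|\det A_j|$. Then $\omega_u=(\sum_j|\det A_j|)^{-|u|}$, so (15) holds and $K$ almost surely has interior.

For every $n$ we have $K=\bigcup_{|u|=n}f_u(K^u)$, where $K^u$ is the copy of $K$ built from the subtree at $u$. Almost surely all these pieces have interior. Their diameters tend to zero, so the interior of $K$ is dense in $K$. ∎

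**Proof of Theorem 1(b).** Let $\pi(x)=\mathbb P(x\in K)$, so that $\int\pi=\mathbb E|K|$. Put $\pi_i(x)=\pi(A_i^{-1}(x-D_i))$ and $S=\sum_i\pi_i$. Independence of the subtrees gives
$$\pi=\mathbb E\Big[1-\prod_i(1-\pi_i)\Big]\le\mathbb ES,\qquad\int S=\sum_i|\det A_i|\int\pi.$$
Suppose that $\int\pi>0$. Then $\sum|\det A_i|=1$, and equality holds almost everywhere in the inequality above. So $\mathbb ES=\pi$ almost everywhere, and almost surely $\pi_i\pi_j=0$ almost everywhere for $i\ne j$.

It follows that $\int S^2=\int\pi^2$, and hence $\mathbb E\int(S-\pi)^2=0$. Thus, almost surely,
$$\pi(x)=\sum_i\pi(A_i^{-1}(x-D_i))\quad\text{for almost every }x.\tag{18}$$

At most $m!$ vectors $D$ satisfy (18). Indeed, the lexicographically least point of the support of $\pi\,dx$ must be the least point of the support of one of the summands. The choice of that index $i$ determines $D_i$. Subtract this summand and repeat.

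So $D$ takes only finitely many values. This contradicts (H1) with $W=\{0\}$. ∎

**Proof of Theorem 3.** (a) By Frostman's lemma, there are $t\ge0$ with $s+t>d$ and a probability measure $\nu$, compactly supported in $F$, with $\nu(B(x,\delta))\le C\delta^t$. For $p_i=\|A_i\|^s$, the left side of (15) is at most $C\|A_u\|^{s+t-d}$. So Proposition 9 applies.

(b) The usual covering by cylinders gives $\overline{\dim}_BK\le\min(s,d)$. For $\max(d-s,0)<t<d$, choose a compact set $F$ whose Hausdorff and box dimensions equal $t$. By (a), almost surely
$$d=\dim_H(K+F)\le\dim_HK+t.$$
Let $t$ decrease to $\max(d-s,0)$ along a sequence.

(c) If $s+s'>d$, condition on $K'$ and apply (a) to $F=-K'$, using (b) and $s>0$. If $s+s'<d$, use $\overline{\dim}_B(K-K')\le s+s'$. ∎

## 7. Two examples

**Hypothesis (H1) cannot be dropped, even with full support.** Let $d=1$ and $A_i=r\in(0,1)$, with $m$ arbitrarily large. Choose $\theta\in(0,1)$ with $rm^\theta<1$. Then choose positive probabilities $q_1,q_2,\dots$ with $rm^\theta\sum_jq_j^\theta<1$. Let every $D_i$ have law $\sum_jq_j\delta_{t_j}$, where the $t_j$ are distinct and dense in $[0,1]$.

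A given sequence $(t_{j_1},\dots,t_{j_n})$ occurs along some branch with probability at most
$$\min(1,m^nq_{j_1}\cdots q_{j_n})\le(m^nq_{j_1}\cdots q_{j_n})^\theta.$$
The set $K$ is covered by one interval of length $r^n/(1-r)$ for each sequence that occurs. Hence $\mathbb E|K|\le C(rm^\theta\sum_jq_j^\theta)^n\to0$.

**Interior points with singular natural measures.** Let $d=1$, $m=4$ and $A_i=1/3$. Let $Y_0$ be distributed on the triadic rationals of $[0,1]$, giving each positive mass, with
$$\mathbb P(Y_0=0)\ge\tfrac23,\qquad\sum_{k\ge0}\mathbb P(3^kY_0\notin\mathbb Z)<\infty.$$
For $l\le\infty$, let $\sigma_l$ be the law of $Y_0+\sum_{j\le l}\theta_j3^{-n_j}$. Here the $\theta_j$ are independent fair bits, and $n_1<n_2<\cdots$ will be chosen inductively. Let $\eta_l$ be the law of $\sum_{k\ge0}3^{-k}y_k$, with $y_k\sim\sigma_l$ independent.

For finite $l$, no factor $\hat\sigma_l(3^k)$, $k\in\mathbb Z$, vanishes, and $\sum_{k\in\mathbb Z}(1-|\hat\sigma_l(3^k)|)<\infty$. Therefore $\hat\eta_l(3^N)\not\to0$. The Jessen–Wintner theorem [JW] states that the law of a convergent series of independent discrete variables is of pure type. So $\eta_l$ is singular.

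Choose an open set $U_l$ with $|U_l|<2^{-l}$ and $\eta_l(U_l)>1-2^{-l}$. The remaining bits move the series by $O(3^{-n_{l+1}})$. So for $n_{l+1}$ large we also have $\eta_\infty(U_l)>1-2^{-l}$, whatever the later choices. Thus $\eta_\infty$ is singular.

Now let every $D_i$ have law $\sigma_\infty$. This law is non-atomic and its support contains $[0,1]$. By Theorem 1, $K$ is almost surely the closure of its interior. However, each point $\lim_nf_{i_1\dots i_n}(0)$ has law $\eta_\infty$. By Fubini's theorem, the image of any fixed probability measure on $\{1,\dots,4\}^{\mathbb N}$ is almost surely singular.

## References

[BR] B. Bárány, M. Rams, *Smoothness of random self-similar measures on the line and the existence of interior points*, arXiv:2412.06008.

[CT] T. Cover, J. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[DSSS] M. Dekking, K. Simon, B. Székely, N. Szekeres, *The interior of randomly perturbed self-similar sets on the line*, Adv. Math. 448 (2024), 109724; arXiv:2305.00246.

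[FF] D.-J. Feng, Z. Feng, *Typical self-affine sets with non-empty interior*, arXiv:2209.09126.

[H] M. Hochman, *Some problems on the boundary of fractal geometry and additive combinatorics*, arXiv:1608.02711.

[JPS] T. Jordan, M. Pollicott, K. Simon, *Hausdorff dimension for randomly perturbed self affine attractors*, Comm. Math. Phys. 270 (2007), 519–544.

[JW] B. Jessen, A. Wintner, *Distribution functions and the Riemann zeta function*, Trans. Amer. Math. Soc. 38 (1935), 48–88.

[PSS] Y. Peres, W. Schlag, B. Solomyak, *Sixty years of Bernoulli convolutions*, in Fractal Geometry and Stochastics II, Birkhäuser, 2000, 39–65.

[RS] M. Rams, K. Simon, *Projections of fractal percolations*, Ergodic Theory Dynam. Systems 35 (2015), 530–545.

[S] P. Shmerkin, *On the exceptional set for absolute continuity of Bernoulli convolutions*, Geom. Funct. Anal. 24 (2014), 946–958.

[SS] P. Shmerkin, V. Suomala, *Spatially independent martingales, intersections, and applications*, Mem. Amer. Math. Soc. 251 (2018), no. 1195.
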